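\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ge}{\operatorname{Ge}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Was}{\mathrm{W}}

\title{A short proof of the equilibrium bounds\\ for geometric approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Pek\"oz, R\"ollin and Ross for geometric approximation by discrete equilibrium couplings. No Stein equation is solved or estimated. The error satisfies a first-order recursion, and taking norms in it gives one inequality from which all the total variation and local bounds follow, with their original constants. A similar recursion gives a short proof of the same authors' Yule--Simon approximation for the preferential attachment graph, and improves the rate from $(\log n)/n$ to the exact order $1/n$.
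\end{abstract}

\section{Introduction}

A convenient way to show that a distribution is nearly geometric is to show that it barely moves under a transformation that fixes the geometric laws. Pek\"oz, R\"ollin and Ross~\cite{PRR} carried out this program for the equilibrium transformation of renewal theory, which sends a positive, integer-valued $W$ of mean $1/p$ to a variable $W^e$ with
\[
\IP(W^e=k)=p\,\IP(W\ge k),\qquad k\ge1.
\]
Their main theorem turns any coupling of $W$ and $W^e$ into total variation and local error bounds. Its proof uses Stein's method: one sets up a difference equation for each target set, solves it, establishes two estimates on the solution, and applies these to each bound in turn.

Our proof replaces these steps with one observation. If $w$, $e$ and $g$ are the mass functions of $W$, $W^e$ and the geometric law of mean $1/p$, then
\begin{equation}\label{rec}
(e-g)(k+1)=(1-p)\,(e-g)(k)+p\,(e-w)(k).
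\end{equation}
In a shift-invariant norm, this says $\|e-g\|\le(1-p)\|e-g\|+p\|e-w\|$. Hence $\|e-g\|\le\|e-w\|$, and so
\begin{equation}\label{idea}
\|w-g\|\le2\|w-e\|.
\end{equation}
The bounds of~\cite{PRR} for $W$ come from \eqref{idea} in the total variation and local norms. The bounds for $W^e$ need no separate argument, because $e-g$ is $p$ times the difference between the tails of $w$ and $g$.

Several ingredients have precedents. Recursion \eqref{rec} is dual to the Stein equation of Pek\"oz~\cite{Pekoz} that is used in~\cite{PRR}; the saving comes from estimating it without solving it, as one does for an approximate fixed point of a contraction. We keep two ideas from~\cite{PRR}: conditioning on the coupling difference and telescoping, and writing the law of $(W+1)^e$ as a mixture. Both are proved below. In the Wasserstein norm, \eqref{idea} is the discrete counterpart of a bound of Pek\"oz and R\"ollin~\cite{PR} for the exponential law. Direct real-variable methods for exponential approximation, under aging assumptions, appear in Brown and Ge~\cite{BG} and Daley~\cite{Daley}. The later treatments of geometric and negative binomial approximation in \cite{Ross11,Ross13,DL,DeSalvo} all work with solutions of Stein equations.

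Section~\ref{sec:main} states and proves the geometric approximation theorems. Section~\ref{sec:pa}, which is independent of it, applies the same approach to the principal result of~\cite{PRR} on preferential attachment.

\section{Main results}\label{sec:main}

Throughout, $0<p\le1$ and $q=1-p$. The law $\Ge(p)$ gives mass $pq^{k-1}$ to each $k\ge1$, and $\Ge^0(p)$ gives mass $pq^k$ to each $k\ge0$.

\begin{definition}
For a non-negative, integer-valued $W$ with finite mean, integer-valued variables $W^e$ and $W^{e_0}$ have the \emph{discrete equilibrium distributions} of $W$ if
\begin{equation}\label{def}
\IE W\,\IP(W^e=k)=\IP(W\ge k)\quad(k\ge1),\qquad
\IE W\,\IP(W^{e_0}=k)=\IP(W>k)\quad(k\ge0).
\end{equation}
\end{definition}

These relations are the test-function definitions of~\cite{PRR} applied to indicators of half-lines. They determine the two laws whenever $\IE W>0$.

We identify a law with its mass function on $\IZ$. The total variation, local and Wasserstein distances $d_\TV$, $d_\loc$ and $d_\Was$ are induced by
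\[
\|u\|_\TV=\frac12\sum_k|u(k)|,\qquad
\|u\|_\loc=\sup_k|u(k)|,\qquad
\|u\|_\Was=\sum_k\Bigl|\sum_{j\ge k}u(j)\Bigr|.
\]
These norms are invariant under shifts of $u$, and the last may be infinite. Since $\sum_k|I_{U\ge k}-I_{V\ge k}|=|U-V|$ for integers $U,V$, we have $d_\Was(\law(U),\law(V))\le\IE|U-V|$ under every coupling. As in~\cite{PRR}, put $d_1=d_\TV$, $d_2=d_\loc$, $\Delta f(k)=f(k+1)-f(k)$ and, for a $\sigma$-algebra $\F$,
\[
S_l(W|\F)=\sup_{|f|\le1}\bigl|\IE\{\Delta^lf(W)\,|\,\F\}\bigr|,\qquad l=1,2.
\]

The following are Theorems 2.1 and 2.2 of~\cite{PRR}.

\begin{theorem}\label{thm1}
Suppose $W\ge0$ is integer-valued with mean $1/p$ and is coupled to $W^e$. Let $D=W-W^e$, let $\F\supseteq\sigma(D)$ be a $\sigma$-algebra, and let $A\in\F$. Then
\begin{align}
d_l(\law(W),\Ge(p))&\le\IE\{|D|S_l(W|\F)I_A\}+2\IP(A^c),\qquad l=1,2,\label{a1}\\
d_\TV(\law(W^e),\Ge(p))&\le p\,\IE|D|,\label{a2}\\
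d_\loc(\law(W^e),\Ge(p))&\le p\,\IE\{|D|S_1(W|\F)\}.\label{a3}
\end{align}
The same bounds hold with $S_l(W^e|\F)$ in place of $S_l(W|\F)$.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose $W\ge0$ is integer-valued with mean $q/p$ and is coupled to $W^{e_0}$. Let $D=W-W^{e_0}$, let $\F\supseteq\sigma(D)$ be a $\sigma$-algebra, and let $A\in\F$. Then
\begin{align}
d_l(\law(W),\Ge^0(p))&\le q\,\IE\{|D|S_l(W|\F)I_A\}+2q\,\IP(A^c),\qquad l=1,2,\label{b1}\\
d_\TV(\law(W^{e_0}),\Ge^0(p))&\le p\,\IE|D|,\label{b2}\\
d_\loc(\law(W^{e_0}),\Ge^0(p))&\le p\,\IE\{|D|S_1(W|\F)\}.\label{b3}
\end{align}
The same bounds hold with $S_l(W^{e_0}|\F)$ in place of $S_l(W|\F)$.
\end{theorem}

\begin{remark}
The statements in~\cite{PRR} assume $W>0$ in the first theorem and $\IP(W=0)>0$ in the second. We need neither assumption; that the first can be dropped is already noted there.
\end{remark}

We use two lemmas. The first contains all that is needed about the geometric distribution.

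\begin{lemma}\label{lem1}
Suppose $W\ge0$ is integer-valued with mean $1/p$. Let $w$, $e$ and $g$ be the mass functions of $W$, $W^e$ and $Z\sim\Ge(p)$. Then $\|w-g\|\le2\|w-e\|$ in each of the three norms.
\end{lemma}

\begin{proof}
Put $y=e-g$. Since $g(k)=p\,\IP(Z\ge k)$ for $k\ge1$,
\begin{equation}\label{tail}
y(k)=p\{\IP(W\ge k)-\IP(Z\ge k)\},\qquad k\in\IZ,
\end{equation}
both sides being zero for $k\le0$. Therefore
\[
y(k+1)=y(k)-p\{w(k)-g(k)\}=q\,y(k)+p\{e(k)-w(k)\},
\]
and shift invariance gives
\[
\|y\|\le q\|y\|+p\|w-e\|.
\]
We may assume $\|w-e\|<\infty$. As $W$ and $Z$ have finite means, $\|w-g\|$ is finite, and hence so is $\|y\|$. Subtracting $q\|y\|$ leaves $\|y\|\le\|w-e\|$, so $\|w-g\|\le\|w-e\|+\|y\|\le2\|w-e\|$.
\end{proof}

The second lemma is the triangle inequality for an arbitrary coupling.

\begin{lemma}\label{lem2}
Suppose $U$ and $V$ are integer-valued, $D=U-V$ is $\F$-measurable, and $A\in\F$. Then, for $l=1,2$, we have $S_l(U|\F)=S_l(V|\F)$ and
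\[
2d_l(\law(U),\law(V))\le\IE\{|D|S_l(U|\F)I_A\}+2\IP(A^c).
\]
\end{lemma}

\begin{proof}
Let $h(k)=\IP(U=k|\F)$, so that $\IP(V=k|\F)=h(k+D)$. Summation by parts gives $S_l(U|\F)=\sum_k|\Delta^lh(k)|$. This is unchanged when $h$ is shifted, which proves the first claim.

In the norm that induces $d_l$, we have $2\|\Delta h\|\le S_l(U|\F)$. For $l=1$ this is an equality, and for $l=2$ it follows from $\Delta h(m)=\sum_{k<m}\Delta^2h(k)=-\sum_{k\ge m}\Delta^2h(k)$. Shifting $h$ one step at a time, we get
\[
2\|h-h(\cdot+D)\|\le|D|\,S_l(U|\F).
\]
The left side is also at most $2$. Use the first estimate on $A$ and the second on $A^c$, and note that $d_l(\law(U),\law(V))\le\IE\|h-h(\cdot+D)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The two lemmas give \eqref{a1} and the last sentence of the theorem. By \eqref{tail} and Lemma~\ref{lem1},
\begin{align*}
\|e-g\|_\TV&=\tfrac p2\|w-g\|_\Was\le p\|w-e\|_\Was\le p\,\IE|D|,\\
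\|e-g\|_\loc&\le p\|w-g\|_\TV\le p\,\IE\{|D|S_1(W|\F)\},
\end{align*}
where the final inequality is \eqref{a1} with $l=1$ and $A$ the whole space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Now let $w$, $e$ and $g$ be the mass functions of $W$, $W^{e_0}$ and $Z\sim\Ge^0(p)$, and suppose $p<1$. The variable $W+1$ has mean $1/p$, and for $k\ge0$,
\[
\IP\bigl((W+1)^e=k+1\bigr)=p\,\IP(W\ge k)=p\,w(k)+q\,e(k).
\]
Lemma~\ref{lem1}, applied to $W+1$, thus gives $\|w-g\|\le2\|w-(pw+qe)\|=2q\|w-e\|$. With Lemma~\ref{lem2}, this proves \eqref{b1} and the last sentence of the theorem. In place of \eqref{tail} we have $e(k)-g(k)=(p/q)\{\IP(W>k)-\IP(Z>k)\}$ for all $k\in\IZ$, so
\[
\|e-g\|_\TV=\tfrac p{2q}\|w-g\|_\Was\le p\,\IE|D|,\qquad
\|e-g\|_\loc\le\tfrac pq\|w-g\|_\TV\le p\,\IE\{|D|S_1(W|\F)\}.
\]

If $p=1$, then $W=0$ and \eqref{def} places no condition on $W^{e_0}$. The bounds still hold: the left side of \eqref{b1} is zero, those of \eqref{b2} and \eqref{b3} equal $\IP(D\ne0)$, and $S_1(W|\F)=2$.
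\end{proof}

\section{Application to degrees in the preferential attachment model}\label{sec:pa}

Working with a recursion for the error also shortens the proof of Theorem~6.1 of~\cite{PRR}. In the model of Bollob\'as, Riordan, Spencer and Tusn\'ady~\cite{BRST}, vertex $m$ arrives at step $m=1,2,\dots$ carrying one end of a new edge, and so has degree one. The other end is attached to one of the vertices $1,\dots,m$, a vertex of current degree $k$ being chosen with probability $k/(2m-1)$. Let $W_{n,i}$ be the degree of vertex $i$ after step $n$, and let $I$ be uniform on $\{1,\dots,n\}$ and independent of the graph. The limit of $\law(W_{n,I})$ is the Yule--Simon law
\[
\pi(k)=\frac4{k(k+1)(k+2)},\qquad k\ge1.
\]

The bound $C(\log n)/n$ on the total variation error is obtained in~\cite{PRR} from a P\'olya urn construction of an equilibrium coupling, and Ross~\cite{Ross13} extends it to other linear attachment rules. Recursions for expected degree counts are a standard tool here, and give an error of order $1/n$ for each point probability; see \cite[Chapter~8]{vdH}. Such a recursion also controls the total variation error, without the logarithm.

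\begin{theorem}\label{thm3}
For every $n\ge1$,
\[
\frac2{3n}\le d_\TV(\law(W_{n,I}),\pi)\le\frac7{6n}.
\]
\end{theorem}

\begin{proof}
For a sequence $u$ on $\{1,2,\dots\}$, set $u(0)=0$ and $Lu(k)=(k-1)u(k-1)-ku(k)$. Let $\delta$ be the unit mass at $1$, let $b_i$ be the mass function of $W_{n,i}$ for $i\le n$, and put $b_{n+1}=\delta$. The attachment rule says that
\[
b_i=\prod_{m=i}^n\Bigl(1+\frac{L}{2m-1}\Bigr)\delta.
\]
The factors commute, so $Lb_{i+1}=(2i-1)(b_i-b_{i+1})$. Summing over $1\le i\le n$, we find that $s=b_2+\dots+b_{n+1}$ satisfies
\[
Ls=b_1+2s-(2n+1)\delta.
\]
Direct substitution gives $L\pi=2\pi-2\delta$. Hence $y=s-(n+\frac12)\pi$ satisfies $Ly=b_1+2y$, that is,
\begin{equation}\label{parec}
(k+2)\,y(k)=(k-1)\,y(k-1)-b_1(k),\qquad k\ge1.
\end{equation}
By induction, $y\le0$. Its total mass is $n-(n+\frac12)$, so $\sum_k|y(k)|=\frac12$. Now
\begin{equation}\label{paerr}
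n\{\law(W_{n,I})-\pi\}=s+b_1-\delta-n\pi=y+b_1+\bigl(\tfrac12\pi-\delta\bigr).
\end{equation}
Since $\pi(1)=\frac23$, the three terms on the right have absolute sums $\frac12$, $1$ and $\frac56$. These add up to $\frac73$, which gives the upper bound.

Vertex $1$ receives a loop at the first step, so $b_1(1)=0$, and then $y(1)=0$ by \eqref{parec}. Thus \eqref{paerr} takes the value $-\frac23$ at $k=1$, which gives the lower bound.
\end{proof}

\end{document}
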